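\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{criterion}{Lazard's criterion}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}

\begin{document}

\title[Soluble pro-$p$ groups and Hausdorff spectra]{A short proof that non-analytic soluble pro-$p$ groups have full Hausdorff spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated soluble pro-$p$ group that is not $p$-adic analytic. Klopsch, Thillaisundaram and Zugadi-Reizabal proved that the Hausdorff spectrum of $G$ contains an interval of positive length, with respect to each of the $p$-power, Frattini and dimension subgroup series. We give a short proof, in which their recursive construction is replaced by the choice of one minimal subgroup. It shows, moreover, that the spectrum is the whole interval $[0,1]$.
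\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime. Subgroups are closed, generation is topological, and $H'$ denotes the closed derived subgroup of $H$. A \emph{filtration} of an infinite pro-$p$ group $G$ is a descending sequence $(G_i)$ of open normal subgroups with trivial intersection. Given a filtration and $H\le G$, write
\[
\ell_i(H)=\log_p|HG_i:G_i|,\qquad m_i=\log_p|G:G_i|.
\]
Then $m_i\to\infty$. By Abercrombie \cite{Ab} and Barnea--Shalev \cite{BS}, the Hausdorff dimension of $H$ in the metric defined by the filtration is
\[
\hdim H=\liminf_{i\to\infty}\frac{\ell_i(H)}{m_i}.
\]
The reader may take this as the definition. The \emph{Hausdorff spectrum} is $\hspec(G)=\{\hdim H : H\le G\}\subseteq[0,1]$. For finitely generated $G$ we consider the $p$-power, Frattini and dimension subgroup series:
\begin{align*}
\mathcal P&:\quad G^{p^i}=\langle x^{p^i}:x\in G\rangle;\\
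\mathcal F&:\quad \Phi_0=G,\quad \Phi_{i+1}=\Phi_i^{\,p}\,[\Phi_i,\Phi_i];\\
\mathcal D&:\quad D_1=G,\quad D_i=D_{\lceil i/p\rceil}^{\,p}\prod_{1\le j<i}[D_j,D_{i-j}]\quad(i\ge2).
\end{align*}

\begin{theorem}
Let $G$ be a finitely generated soluble pro-$p$ group that is not $p$-adic analytic. Then $\hspec(G)=[0,1]$ with respect to each of $\mathcal P$, $\mathcal F$ and $\mathcal D$.
\end{theorem}

\subsection*{Previous results}
Barnea and Shalev \cite{BS} showed that a $p$-adic analytic pro-$p$ group has finite spectrum with respect to $\mathcal P$. Klopsch, Thillaisundaram and Zugadi-Reizabal proved the converse for soluble groups. Their main result \cite[Theorem~1.7]{KTZ} says that, under the hypotheses above, $\hspec(G)$ contains an interval of positive length. The interval they obtain is $(\eta,1]$, where $\eta$ is the dimension of the first term of the derived series that has dimension less than $1$. The full spectrum was known for particular soluble groups, such as the pro-$p$ wreath product of $C_p$ by $\mathbb Z_p$ \cite[Ch.~VIII.7]{Kl} and a central extension of it \cite[Theorem~1.3]{KT}.

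The proof in \cite{KTZ} is the only earlier proof of the general result that I know. It rests on the Interval Theorem \cite[Theorem~5.4]{KTZ}: if $\hdim L$ is given by a \emph{proper limit}, and all finitely generated subgroups of $L$ have dimension at most $\eta<\hdim L$, then $(\eta,\hdim L]\subseteq\hspec(G)$. This is proved by recursively building an ascending chain of finitely generated subgroups. That theorem and its method are reused in \cite{GGK,HKT}. A variant for elementary abelian sections \cite[Corollary~2.4]{KT} also assumes a proper limit.

\subsection*{What is new}
\begin{enumerate}
\item To obtain dimension $\theta$, we take a subgroup that is \emph{minimal} subject to the inequalities $\ell_i(H)\ge\theta m_i$ (Lemma~\ref{lem:min}). This replaces Lemma~5.1, Proposition~5.2, Lemma~5.3 and Theorem~5.4 of \cite{KTZ}. The recursive construction and the passage to induced filtrations both disappear.
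\item No proper limit is needed, so the argument applies at every step of the derived series. This is why the conclusion improves from some interval to $[0,1]$. To my knowledge the stronger conclusion is new.
\item Lemma~\ref{lem:der} is a special case of \cite[Proposition~4.2]{KTZ}, which is proved there using uniform groups and a different criterion for analyticity for each of the three series. We prove it directly from just one of those criteria.
\end{enumerate}
The plan of comparing finitely generated subgroups with derived subgroups comes from \cite{KTZ}. So does the aim of bounding $\ell_i(H)$ below for all large $i$ and above for infinitely many $i$. The use of compactness to find a minimal subgroup is a standard device, familiar from minimal supplements in profinite groups.

\subsection*{What is assumed}
We use the elementary fact that every proper closed subgroup of a pro-$p$ group lies in an open subgroup of index $p$. The only other input is the following classical result, which is also used in \cite{KTZ}; see \cite[Theorem~11.4 and Interlude~A]{DDMS}.

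\begin{criterion}
If $G$ is a finitely generated pro-$p$ group and $D_n=D_{n+1}$ for some $n\ge1$, then $G$ is $p$-adic analytic.
\end{criterion}

\section{The proof}

\begin{lemma}\label{lem:min}
Let $G$ be an infinite pro-$p$ group with any filtration, let $L\le G$, and let $0\le\theta<\hdim L$. Then $L$ has a subgroup of dimension exactly $\theta$, or a finitely generated subgroup of dimension greater than $\theta$.
\end{lemma}

\begin{proof}
Choose $n$ such that $\ell_i(L)\ge\theta m_i$ for all $i\ge n$. Call a subgroup $H\le L$ \emph{large} if
\[
\ell_i(H)\ge\theta m_i\qquad\text{for all } i\ge n.
\]
The intersection $C$ of a non-empty chain of large subgroups is large. Indeed, for each $i\ge n$ the open set $CG_i$ contains some member $B$ of the chain, by compactness, and so $\ell_i(C)\ge\ell_i(B)\ge\theta m_i$. By Zorn's lemma there is a minimal large subgroup $H$. Clearly $\hdim H\ge\theta$, so we are done if $H$ is finitely generated.

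Suppose that it is not, and fix $j$. Choose finitely many elements of $H$ whose images generate the finite group $HG_j/G_j$. They generate a proper subgroup of $H$, so they lie in an open subgroup $K$ of index $p$ in $H$. Then $KG_j=HG_j$, and hence $\ell_i(K)=\ell_i(H)$ for all $i\le j$. By minimality $K$ is not large, so $\ell_i(K)<\theta m_i$ for some $i\ge n$, and necessarily $i>j$. For this $i$,
\[
\ell_i(H)\le\ell_i(K)+1<\theta m_i+1.
\]
As $j$ was arbitrary and $m_i\to\infty$, we conclude that $\hdim H=\theta$.
\end{proof}

\begin{lemma}\label{lem:der}
Let $G$ be a finitely generated pro-$p$ group that is not $p$-adic analytic, filtered by $\mathcal P$, $\mathcal F$ or $\mathcal D$. Then $\hdim H'=\hdim H$ for every finitely generated $H\le G$.
\end{lemma}

\begin{proof}
We first show that the exponent $p^{e_i}$ of $G/G_i$ satisfies $e_i/m_i\to0$. By Lazard's criterion the series $(D_n)$ is strictly descending, so $\log_p|G:D_n|\ge n-1$. The definition of $\mathcal D$ gives $D_n^{\,p}\le D_{pn}\le D_{2n}$ and $[D_n,D_n]\le D_{2n}$. Hence, by induction on $k$,
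\[
G^{p^k}\le\Phi_k\le D_{2^k}\qquad\text{and}\qquad G^{p^k}\le D_{p^k}.
\]
For $\mathcal P$ and $\mathcal F$ we therefore have $e_i\le i$ and $m_i\ge2^i-1$. For $\mathcal D$ we have $e_i\le\lceil\log_p i\rceil$ and $m_i\ge i-1$. In each case $e_i/m_i\to0$.

Now let $H$ be generated by $d$ elements. The group $HG_i/H'G_i$ is abelian, is generated by $d$ elements and has exponent dividing $p^{e_i}$. Thus
\[
0\le\ell_i(H)-\ell_i(H')\le de_i.
\]
Divide by $m_i$ to see that $\ell_i(H)/m_i$ and $\ell_i(H')/m_i$ have the same lower limit.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that some $\theta\in[0,1]$ is not in $\hspec(G)$. Then $\theta<1=\hdim G$. If $L\le G$ and $\hdim L>\theta$, then Lemma~\ref{lem:min} gives a finitely generated $H\le L$ with $\hdim H>\theta$. By Lemma~\ref{lem:der},
\[
\hdim L'\ge\hdim H'=\hdim H>\theta.
\]
By induction, every term of the derived series of $G$ has dimension greater than $\theta$. But $G$ is soluble, so some term is trivial and has dimension $0$, a contradiction.
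\end{proof}

\section{Remarks}

\begin{enumerate}
\item Lemma~\ref{lem:min} contains the Interval Theorem, with the hypothesis of a proper limit removed. If all finitely generated subgroups of $L$ have dimension at most $\eta$, then the second alternative of the lemma is impossible for $\eta\le\theta<\hdim L$.

\item The proof applies unchanged to every filtration with $G^{p^i}\le G_i\le\Phi_i$ for all $i$. One example is the iterated $p$-power series $G_0=G$, $G_{i+1}=G_i^{\,p}$.

\item The equality $\hspec(G)=[0,1]$ does not extend to the lower $p$-series. For that series and odd $p$, the spectrum of the pro-$p$ wreath product of $C_p$ by $\mathbb Z_p$ meets $(1/2,1]$ in a countable set \cite[Corollary~2.11]{KT}. Whether a non-analytic finitely generated soluble pro-$p$ group always has some interval in its spectrum for that series is left open in \cite{KTZ}, and is not addressed here.
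\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Ab}
A.~G. Abercrombie, \emph{Subgroups and subrings of profinite rings}, Math. Proc. Cambridge Philos. Soc. \textbf{116} (1994), 209--222.

\bibitem{BS}
Y. Barnea and A. Shalev, \emph{Hausdorff dimension, pro-$p$ groups, and Kac--Moody algebras}, Trans. Amer. Math. Soc. \textbf{349} (1997), 5073--5091.

\bibitem{DDMS}
J.~D. Dixon, M.~P.~F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Studies in Advanced Mathematics 61, Cambridge University Press, 1999.

\bibitem{GGK}
O. Garaialde Oca\~na, A. Garrido and B. Klopsch, \emph{Pro-$p$ groups of positive rank gradient and Hausdorff dimension}, J. London Math. Soc. \textbf{101} (2020), 1008--1040; arXiv:1901.03101.

\bibitem{HKT}
I. de las Heras, B. Klopsch and A. Thillaisundaram, \emph{On the Hausdorff spectra of free pro-$p$ groups and certain $p$-adic analytic groups}, arXiv:2505.16417.

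\bibitem{Kl}
B. Klopsch, \emph{Substitution groups, subgroup growth and other topics}, D.Phil. thesis, University of Oxford, 1999.

\bibitem{KT}
B. Klopsch and A. Thillaisundaram, \emph{A pro-$p$ group with infinite normal Hausdorff spectra}, Pacific J. Math. \textbf{303} (2019), 569--603. Numbering as in arXiv:1812.02322.

\bibitem{KTZ}
B. Klopsch, A. Thillaisundaram and A. Zugadi-Reizabal, \emph{Hausdorff dimensions in $p$-adic analytic groups}, Israel J. Math. \textbf{231} (2019), 1--23. Numbering as in arXiv:1702.06789.

\end{thebibliography}

\end{document}
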